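\documentclass[final]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\def\Pr{\mathbb{P}}
\def\Ex{\mathbb{E}}
\def\ind{\mathbf{1}}
\def\dd{\mathrm{d}}
\def\peq#1{\stackrel{\text{\scriptsize(#1)}}{=}}
\def\pleq#1{\stackrel{\text{\scriptsize(#1)}}{\leq}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{A Short Proof of the Equivalence Theorem of Spatial Network Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This work gives a short proof of the theorem of Feng and Baccelli on which spatial network calculus rests: a point process is $(\sigma,\rho,\nu)$-ball regulated if and only if it is $(\sigma,\rho,\nu)$-shot-noise regulated. We sort the points of a ball by distance and record their contributions in a step function. Ball regulation then gives one pointwise inequality, and a change of variable turns it into the shot-noise bound. No discretization, integration by parts, Stieltjes integral, or exchange of integrals is needed. The proof keeps the original constants and covers strong and weak regulation, discontinuous path loss, and both signs of $\rho$.

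The comparison is made point by point, so it also applies under fading. It gives a reliability bound for all links that is at least as large as the original one and requires no exponential moment.
\end{abstract}

\section{Introduction}
Network calculus \cite{cruz} bounds delays by limiting the traffic that may arrive in each interval of time. In a wireless network this is not enough, because the rate of a link depends on where the other transmitters are. Feng and Baccelli \cite{FB} supplied the missing constraint in space. Their \emph{ball regulation} limits the number of transmitters within each distance of an observer, and their \emph{shot-noise regulation} limits the power that the observer receives. Their main theorem \cite[Theorem 1]{FB} states that the two are equivalent, with the same parameters. Their guarantees on reliability, rate, and latency all pass through this result.

The proof in \cite{FB} cuts a ball into thin annuli, sums by parts, passes to a Riemann--Stieltjes integral in the limit, and then integrates by parts. The same discretization is used for transmitters with unequal powers \cite[Theorem 1]{ZZF} and for networks with an exclusion region \cite[Lemma 2]{FBR}. A version of the theorem for rings appears in \cite{ZGB}. For a fixed realization, the theorem is a form of Hardy's lemma on non-increasing functions \cite[Chap. 2, Prop. 3.6]{BS}; see \cite{fink} for signed measures. It can therefore also be proved by the classical method of integrating over level sets \cite[Theorem 1.13]{LL}. That is the shortest earlier route we know, and Section \ref{subsec: compare} compares it with ours.

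\subsection{Ranking the Transmitters}
The earlier proofs group the transmitters, either by annulus or by level of path loss. We take them one at a time. Suppose that at most $g(r)$ transmitters lie within distance $r$. Then any transmitter whose rank in distance exceeds $g(r)$ is at distance at least $r$. Integrating this remark over the rank proves the theorem, and the only tool needed is the change of variable in a single integral.

The ideas behind this argument are classical. Comparing two measures rank by rank is the quantile coupling used for stochastic orders \cite[Sec. 1.A]{SS}. A similar change of variable occurs in proofs of Steffensen's inequality, which is surveyed in \cite{mitrinovic}. In the time domain, the passage from counts to the positions of numbered packets is the duality between min-plus and max-plus network calculus \cite{liebeherr,leboudec}. Our contribution is to reduce the theorem of \cite{FB} to this one comparison. No cited result is used in the proofs.

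\subsection{Summary of Results}
Section \ref{sec: equivalence} contains the whole proof of the equivalence theorem and can be read alone. The later sections draw consequences from the same ranking. Section \ref{sec: g} treats a general regulating function $g$. Section \ref{sec: d2d} derives link guarantees in bipolar networks with fading.

\section{Equivalence of Spatial Regulations}
\label{sec: equivalence}

\subsection{Definitions}
Let $\Phi$ be a point process on $\mathbb{R}^2$, that is, a random locally finite collection of points, counted with multiplicity. Write $b(o,r)$ for the open ball of radius $r$ around the origin and $N(r)\triangleq\Phi(b(o,r))$, with $N(0)=0$. Fix $\sigma,\nu\geq0$ and $\rho\in\mathbb{R}$, and put
\begin{equation}
g(r)\triangleq\sigma+\rho r+\nu r^2.
\label{eq: g}
\end{equation}

\begin{definition}[Ball regulation \cite{FB}]
We call $\Phi$ $(\sigma,\rho,\nu)$-ball regulated when each $r\geq0$ satisfies $N(r)\leq g(r)$ almost surely (a.s.).
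\end{definition}

\begin{definition}[Shot-noise regulation \cite{FB}]
We call $\Phi$ $(\sigma,\rho,\nu)$-shot-noise regulated when each $R>0$ and each non-increasing $\ell\colon[0,\infty)\to[0,\infty)$ satisfy, a.s.,
\begin{equation}
\sum_{x\in\Phi\cap b(o,R)}\!\!\ell(\|x\|)\leq\sigma\ell(0)+\int_0^R(\rho+2\nu r)\ell(r)\,\dd r.
\label{eq: sn}
\end{equation}
\end{definition}

In \cite{FB}, $\Phi$ is stationary under a probability $\Pr$. A regulation is \emph{strong} if ``a.s.'' refers to $\Pr$. It is \emph{weak} if ``a.s.'' refers to the Palm probability $\Pr_\Psi^o$ of a jointly stationary process $\Psi$ of observers. We allow any underlying probability, so both cases are treated together.

\subsection{Equivalence}

\begin{theorem}[Equivalence]
\label{thm: main}
$\Phi$ is $(\sigma,\rho,\nu)$-shot-noise regulated if and only if it is $(\sigma,\rho,\nu)$-ball regulated.
\end{theorem}

\begin{proof}
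Taking $\ell\equiv1$ in (\ref{eq: sn}) gives ball regulation. Conversely, let $\Phi$ be ball regulated. Almost surely, $N\leq g$ at all rational radii, and hence at all radii, since $N$ is left-continuous and $g$ is continuous. Fix such a realization, together with $\ell$ and $R$.

Let $r_1\leq\dots\leq r_n$ be the distances to $o$ of the $n=N(R)$ points in $b(o,R)$. Define the step function
\[
v(u)\triangleq
\begin{cases}
\ell(r_k), & k-1\leq u<k,\quad k=1,\dots,n,\\
0, & u\geq n.
\end{cases}
\]
If $k-1\leq g(r)<k\leq n$, then $b(o,r)$ holds fewer than $k$ points, so $r_k\geq r$. As $\ell$ is non-negative and non-increasing,
\begin{equation}
v(g(r))\leq\ell(r),\quad r\geq0.
\label{eq: key}
\end{equation}
Let $a$ minimize $g$ on $[0,R]$, with $a=0$ if $\rho\geq0$. Since $g$ is convex, $g'\leq0$ on $(0,a)$ and $g'\geq0$ on $(a,R)$. Then
\begin{align*}
\sum_{k=1}^n\ell(r_k)
&\peq{a}\int_0^{g(a)}v(u)\,\dd u+\int_a^Rv(g(r))g'(r)\,\dd r\\
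&\pleq{b}g(a)\ell(0)+\int_a^R\ell(r)g'(r)\,\dd r\\
&\pleq{c}\sigma\ell(0)+\int_0^R\ell(r)g'(r)\,\dd r,
\end{align*}
which is (\ref{eq: sn}). In step (a), the sum equals $\int_0^{g(R)}v(u)\,\dd u$ because $n\leq g(R)$, and we substitute $u=g(r)$ above $g(a)$. Step (b) uses $v\leq\ell(0)$ and (\ref{eq: key}). Step (c) uses $g(a)=\sigma+\int_0^ag'(r)\,\dd r$ and $\ell(0)g'\leq\ell g'$ on $(0,a)$.
\end{proof}

\begin{remark}
The substitution in step (a) is elementary. Since $v$ has finitely many steps, it amounts to the fundamental theorem of calculus for the polynomial $g$ on finitely many intervals. Step (c) is an identity when $\rho\geq0$. It is there only because \cite{FB} places no sign condition on $\rho$.
\end{remark}

\begin{remark}
\label{rem: infinite}
The exceptional null set depends on neither $\ell$ nor $R$. If $\int_0^\infty r\ell(r)\,\dd r<\infty$, letting $R\to\infty$ gives, a.s.,
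\[
\sum_{x\in\Phi}\ell(\|x\|)\leq A_\ell\triangleq\sigma\ell(0)+\int_0^\infty(\rho+2\nu r)\ell(r)\,\dd r.
\]
\end{remark}

\begin{remark}
The proof also gives the weighted theorem of \cite{ZZF}, where the $k$th point has a power $P_k>0$ and $N(r)$ is the total power in $b(o,r)$. Give the $k$th step of $v$ the width $P_k$. If $g(r)$ falls in that step, then $N(r)<P_1+\dots+P_k$, so again $r_k\geq r$. The rest is unchanged.
\end{remark}

\subsection{Comparison With Other Proofs}
\label{subsec: compare}
The level-set proof writes $\ell(\|x\|)=\int_0^\infty\ind(\ell(\|x\|)>s)\,\dd s$ and exchanges this integral with the sum over $x$. It then bounds the number of points in each level set. Such a set may be an open or a closed ball, so the hypothesis must first be extended to closed balls. Finally, it writes the bound at each level as an integral of $g'$ and applies Fubini's theorem to reach (\ref{eq: sn}).

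The proof above uses open balls only and contains no double integral. It never considers where $\ell$ jumps, because it uses only the implication $r_k\geq r\Rightarrow\ell(r_k)\leq\ell(r)$. Its one extra cost is step (c), for negative $\rho$. Table \ref{table: tools} lists what each proof uses once $N\leq g$ is known.

\begin{table}[t]
\centering
\caption{Tools used by three proofs of Theorem \ref{thm: main}.}
\label{table: tools}
\begin{tabular}{|l|ccc|}
\hline
 & \bfseries Annuli \cite{FB} & \bfseries Level sets & \bfseries Ranks\\
\hline\hline
Limit of discretizations & \checkmark & -- & --\\
Summation by parts & \checkmark & -- & --\\
Stieltjes integration by parts & \checkmark & -- & --\\
Layer-cake formula & -- & \checkmark & --\\
Bound for closed balls & -- & \checkmark & --\\
Fubini's theorem & -- & \checkmark & --\\
Substitution in one integral & -- & -- & \checkmark\\
Extra line when $\rho<0$ & -- & -- & \checkmark\\
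\hline
\end{tabular}
\end{table}

\section{General Regulating Functions}
\label{sec: g}
In this section $g\colon[0,\infty)\to[0,\infty)$ is arbitrary, and $\Phi$ is \emph{$g$-ball regulated} when each $r\geq0$ satisfies $N(r)\leq g(r)$ a.s. Let $r_k$ be the distance from $o$ to the $k$th nearest point of $\Phi$, with $r_k=\infty$ if there is none. Define the non-decreasing sequence of deterministic radii
\begin{equation}
d_k\triangleq\sup\{r\geq0\colon g(r)<k\},\quad k\geq1,
\label{eq: radii}
\end{equation}
where $\sup\emptyset=0$.

\begin{lemma}[Minimal distances]
\label{lem: radii}
$\Phi$ is $g$-ball regulated if and only if, a.s., $r_k\geq d_k$ for all $k$.
\end{lemma}

\begin{proof}
Under ball regulation, $g(r)<k$ forces $N(r)<k$, that is, $r_k\geq r$ a.s. If $d_k>0$, apply this along a sequence of such $r$ tending to $d_k$. Conversely, $N(r)\geq k$ gives $r>r_k\geq d_k$, and so $g(r)\geq k$.
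\end{proof}

This yields the general form of the equivalence \cite[Theorem 3 and Corollary 2]{FB}, whose statement involves a Stieltjes integral. The integral is written there as $\int g\,\dd\ell$. It must be taken against the positive measure $-\dd\ell$, as in \cite[Lemma 2]{FBR}.

\begin{theorem}[Equivalence for general $g$]
Let $g$ be non-decreasing. Then $\Phi$ is $g$-ball regulated if and only if, for each $R>0$ and each non-increasing $\ell\colon[0,\infty)\to[0,\infty)$ sharing no discontinuity with $g$, a.s.,
\[
\sum_{x\in\Phi\cap b(o,R)}\!\!\ell(\|x\|)\leq\ell(R)g(R)+\int_0^Rg\,\dd(-\ell).
\]
\end{theorem}

\begin{proof}
One direction is again the case $\ell\equiv1$. For the other, let $m$ be the Stieltjes measure of $-\ell$ on $[0,R]$, and let $k\leq N(R)$. By Lemma \ref{lem: radii}, $g\geq k$ on $(r_k,R]$. If $m$ has an atom at $r_k$, then $g$ is continuous there, so $g(r_k)\geq k$ as well. Hence
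\[
\ell(r_k)\leq\ell(R)+m([r_k,R])\leq\ell(R)+m(\{g\geq k\}).
\]
Sum over $k$, and use $N(R)\leq g(R)$ and $\sum_{k\geq1}\ind(g\geq k)\leq g$.
\end{proof}

\section{Link Guarantees in Bipolar Networks}
\label{sec: d2d}

\subsection{System Model}
We use the bipolar model of \cite[Sec. IV]{FB}, under the Palm probability of the receiver process $\Psi$. The receiver at $o$ listens to a transmitter $t\in\Phi$ at distance $\tau$. The path loss $\ell\geq0$ is non-increasing, with $\ell(0)=1$, $\ell(\tau)>0$, and $\int_0^\infty r\ell(r)\,\dd r<\infty$. Given the locations, the fades $h_x$ are independent copies of a variable $h>0$ with unit mean. With noise power $W\geq0$ and interference $I\triangleq\sum_{x\in\Phi\setminus\{t\}}h_x\ell(\|x\|)$, the reliability at threshold $\theta>0$ is
\[
P_{\mathrm{s}}(\theta)\triangleq\Pr_\Psi^o\big(h_t\ell(\tau)>\theta(I+W)\mid\Phi\big).
\]

Assume that $\Phi$ is weakly $(\sigma,\rho,\nu)$-ball regulated, with $g$ as in (\ref{eq: g}). The interferers $\Phi\setminus\{t\}$ are then ball regulated by the function $g(r)-\ind(r>\tau)$. Let $d_k$ now denote the radii (\ref{eq: radii}) of this function, and set
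\[
I^*\triangleq\sum_{k\geq1}h_k\ell(d_k),
\]
where $h_0,h_1,\dots$ are independent copies of $h$.

\subsection{Performance Guarantees}
The next result compares every link with one link in a fixed network. For other uses of stochastic ordering of interference, see \cite{LT}.

\begin{theorem}[Reliability of all links]
\label{thm: reliability}
For each $\theta>0$, $\Pr_\Psi^o$-a.s.,
\[
P_{\mathrm{s}}(\theta)\geq\zeta^*(\theta)\triangleq\Pr\big(h_0\ell(\tau)>\theta(I^*+W)\big).
\]
Moreover, $\zeta^*(\theta)\to1$ as $\theta\to0$.
\end{theorem}

\begin{proof}
A non-empty stationary process has infinitely many points. Take $h_0=h_t$, and let $h_k$ be the fade of the $k$th nearest interferer. Given $\Phi$, these are independent copies of $h$, so the law of $(h_0,I^*)$ does not depend on $\Phi$. Lemma \ref{lem: radii} gives $I\leq I^*$ term by term, which proves the bound.

By the converse part of that lemma, a fixed configuration with distances $\tau,d_1,d_2,\dots$ satisfies $N\leq g$. Remark \ref{rem: infinite} applied to it gives
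\begin{equation}
\sum_{k\geq1}f(d_k)\leq A_f-f(\tau)
\label{eq: fixed}
\end{equation}
for every non-increasing $f\colon[0,\infty)\to[0,\infty)$ with $\int_0^\infty rf(r)\,\dd r<\infty$. Taking $f=\ell$ shows that $\Ex I^*<\infty$. Thus $I^*$ is a.s. finite, and the limit follows from $h_0\ell(\tau)>0$.
\end{proof}

\begin{corollary}[Explicit bounds]
\label{cor: explicit}
Suppose that $\Ex e^{sh}<\infty$ for $0\leq s<s^*$, and let $\tilde\ell(r)\triangleq\log\Ex e^{sh\ell(r)}$. Then
\[
\zeta^*(\theta)\geq\Ex\Big[\Big(1-\inf_{0\leq s<s^*}e^{A_{\tilde\ell}-\tilde\ell(\tau)-s(h\ell(\tau)/\theta-W)}\Big)^+\Big].
\]
For Rayleigh fading, with $f\triangleq\log(1+\theta\ell/\ell(\tau))$,
\[
\zeta^*(\theta)\geq\exp\big(-\theta W/\ell(\tau)-A_f+f(\tau)\big).
\]
\end{corollary}

\begin{proof}
See the Appendix.
\end{proof}

\begin{remark}
The two right-hand sides are the reliability bounds of \cite[Theorems 5 and 6]{FB}. Theorem \ref{thm: reliability} therefore implies both, and itself assumes only that the fading has a finite mean.
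\end{remark}

\section{Discussion}
Ball regulation is a lower bound on the distance of the $k$th nearest point, for each $k$. The shot-noise bound is the integral of these bounds over the rank. Keeping them separate, as in Theorem \ref{thm: reliability}, preserves the integrality of the counts and avoids the Chernoff bound. The radii $d_k$ still ignore the angular arrangement of the points, so a hardcore process need not be able to attain them all at once. Sharper guarantees for such processes would have to use more geometry than the counts $N(r)$.

\appendix[Proof for Corollary \ref{cor: explicit}]
The function $\tilde\ell$ is non-negative and non-increasing. Since $\ell\leq1$, Jensen's inequality gives $\tilde\ell\leq\ell\log\Ex e^{sh}$, so (\ref{eq: fixed}) applies to $\tilde\ell$. By independence,
\[
\Ex e^{sI^*}=\exp\Big(\sum_{k\geq1}\tilde\ell(d_k)\Big)\leq e^{A_{\tilde\ell}-\tilde\ell(\tau)}.
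\]
As in \cite{FB}, Markov's inequality now gives $\Pr(I^*\geq y)\leq e^{A_{\tilde\ell}-\tilde\ell(\tau)-sy}$ for all real $y$ and $0\leq s<s^*$. Condition on $h_0$, take $y=h_0\ell(\tau)/\theta-W$, optimize over $s$, and average over $h_0$. This proves the first bound.

For Rayleigh fading, $h$ is exponential with unit mean, so
\[
\zeta^*(\theta)=\Ex e^{-\theta(I^*+W)/\ell(\tau)}
=\exp\Big(-\frac{\theta W}{\ell(\tau)}-\sum_{k\geq1}f(d_k)\Big).
\]
Here $f$ is non-increasing and $0\leq f\leq\theta\ell/\ell(\tau)$, so (\ref{eq: fixed}) gives the second bound.

\end{document}
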